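\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Type}[1]{\mathsf{Type}_{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fst}{\mathsf{pr}_1}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\apd}{\mathsf{apd}}
\newcommand{\pair}{\mathsf{pair}^{=}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\lp}{\mathsf{loop}}
\newcommand{\sone}{\mathsf{S}^1}
\newcommand{\unit}{\mathbf{1}}
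\newcommand{\emptyt}{\mathbf{0}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{Impredicative Encodings, One Level at a Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Awodey, Frey and Speight showed that the System F encodings of inductive
types, and of higher inductive types such as the circle, can be refined in an
impredicative universe so as to admit dependent elimination. We give a proof
that needs no naturality or coherence conditions. An $n$-type is encoded as a
sum, over its System F encoding, of $(n-1)$-types that have already been
encoded. One short induction then yields the $n$-truncated quotient of any
graph, for every $n$, with the circle and the truncations as special cases.
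\end{abstract}

\section{Introduction}

In System F a data type can be represented by the type of its own
recursor~\cite{GLT}. A natural number, for instance, becomes an element of
\[
\forall X.\,(X\to X)\to X\to X\,.
\]
Such a representation computes correctly, but it provides neither the
uniqueness of recursively defined functions (the $\eta$-rule) nor proof by
induction. In pure second-order dependent type theory no other choice of
encoding provides induction either~\cite{Geu01}.

Awodey, Frey and Speight~\cite{AFS} overcame this in a type theory with an
impredicative universe, strong sums, identity types and function
extensionality. They replace a System F encoding $W$ by a \emph{refinement}
$\sum_{w:W}D(w)$, whose recursor is that of $W$ applied to the first
component. Their results can be collected as follows.

\begin{theorem}[\cite{AFS}]\label{thm:main}
There are refined encodings of
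\begin{enumerate}
\item the sum of two sets, the natural numbers and the $0$-truncation of any
type, as sets;
\item the circle and the $1$-truncation of any type, as $1$-types.
\end{enumerate}
With respect to small types of its own level, each has a recursor with
$\beta$-rules (definitional on point constructors), a propositional
$\eta$-rule, and a dependent eliminator with propositional computation rules.
Moreover, every endofunctor of the category of small sets has an initial
algebra.
\end{theorem}

The difficult part is the second item. For sets, $D(w)$ in~\cite{AFS} says
that the polymorphic function $w$ is natural. For $1$-types it consists of a
naturality structure subject to two coherence laws. These data must be carried
through the construction of the path constructor and the proof of $\eta$,
after which dependent elimination comes from a theorem of
Sojakova~\cite{Soj}. Shulman~\cite{Shu18} later obtained elimination into
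untruncated types. His method assumes a type of natural numbers and rests on
the splitting theorem for partially coherent idempotents~\cite{Shu16}.

In this article we prove Theorem~\ref{thm:main} without any of these
ingredients. The guiding observation is that the desired $n$-type $T$ should
be a retract of $W$, so the fibers of $T\to W$ should be $(n-1)$-types. These
fibers have evident generators, namely the fibers of the constructors of $W$.
We therefore \emph{define} $D(w)$ to be the $(n-1)$-type with those
generators. Induction in the fibers gives induction on $T$ for families of
$(n-1)$-types. This is enough to prove $\eta$, because an equation in an
$n$-type is an $(n-1)$-type.

For sets, the recipe gives the familiar least subset closed under the
constructors, and the proofs are about as short as those of~\cite{AFS}. The
saving comes above that level, where nothing further has to be added: the
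proof is the same for all $n$. The passage from $\eta$ to dependent
elimination is also done directly, so that we import only elementary facts
about paths and $n$-types.

\paragraph*{Overview}
Section~\ref{sec:system} fixes the type theory and proves a lemma about
sections. Sections~\ref{sec:basic} and~\ref{sec:rec} treat sums, initial
algebras and the natural numbers. Section~\ref{sec:higher}, which depends only
on Section~\ref{sec:system}, contains the induction on levels and finishes the
proof of Theorem~\ref{thm:main}. Section~\ref{sec:concl} discusses limitations
and the sources of the ideas. Appendix~\ref{app} is not needed for the
theorem; it deduces that the particular types written down in~\cite{AFS}
satisfy the same rules.

\section{The Type Theory}\label{sec:system}

We use the system of~\cite{AFS}, with the notation of~\cite{HoTT}. It has
$\Pi$-types (with definitional $\eta$), strong $\Sigma$-types, intensional
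identity types and function extensionality. Neither univalence nor any further
inductive type is assumed. We write $=$ for propositional and $\equiv$ for
definitional equality.

\paragraph*{Universes and $n$-types}
The lowest universe $\UU$, whose elements we call \emph{small}, is closed
under $\Sigma$- and identity types. It is impredicative: $\prod_{a:A}B(a)$ is
small whenever all $B(a)$ are, whatever the size of $A$.

The $(-2)$-types are the contractible types, and the $(n+1)$-types are those
whose identity types are $n$-types. The $n$-types are closed under $\Sigma$
and under products over any type, and they are
$(n+1)$-types~\cite[\S7.1]{HoTT}. We write $\Type{n}$ for the type of small
$n$-types, with $\Prop\defeq\Type{-1}$ and $\Set\defeq\Type{0}$. From now on
propositions, sets and $n$-types are understood to be small. The level $n$ is
an external integer.

The type $\unit\defeq\prod_{X:\Prop}X\to X$ is a proposition with an element
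$\star$, hence contractible. We put $\emptyt\defeq\prod_{X:\UU}X$.

\paragraph*{Paths}
Concatenation $p\cdot q$ is written in diagrammatic order and defined so that
$p\cdot\refl\equiv p$. Transport is written $p_*$. The component at $x$ of a
path $\gamma$ between functions is written $\gamma(x)$. Besides the
functoriality of $\ap$, we use these facts from~\cite[Ch.~2]{HoTT}.
\begin{itemize}
\item[(P1)] We have $(p\cdot q)_*y=q_*(p_*y)$, and transport in $P\circ f$
along $p$ equals transport in $P$ along $\ap_f\,p$ (Lemmas 2.3.9, 2.3.10).
\item[(P2)] In the family $z\mapsto(fz=gz)$ we have
$p_*r=(\ap_f\,p)^{-1}\cdot r\cdot\ap_g\,p$ (Theorem 2.11.3).
\item[(P3)] The map
$\pair:\big(\sum_{p:x=x'}p_*y=y'\big)\to\big((x,y)=(x',y')\big)$ is an
equivalence, and so is the canonical map
$\sum_{f:\prod_aB(a)}\prod_aC(a,fa)\to\prod_a\sum_{b:B(a)}C(a,b)$
(Theorems 2.7.2, 2.15.7).
\end{itemize}

\paragraph*{Sections}
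Let $P$ be a family over a type $X$, with total space $\Sigma P$. For a
section $\sigma:\prod_{x:X}P(x)$ put
$\hat\sigma\defeq\lambda x.\,(x,\sigma x)$. The following lemma will supply
all our dependent eliminators and their computation rules.

\begin{lemma}[Section Lemma]\label{lem:sec}\leavevmode
\begin{enumerate}
\item[(a)] If $h:X\to\Sigma P$ satisfies $\fst\circ h=\id$, then
$h=\hat\sigma$ for some section $\sigma$.
\item[(b)] If $\sigma$ is a section and $(x,\sigma x)=(x,y)$ in $\Sigma P$,
then $\sigma x=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given $v:\Sigma P$ and a path $\fst v=x$, $\Sigma$-induction and path
induction give $y:P(x)$ with $v=(x,y)$. Apply this to each $hx$ and use
function extensionality.

(b) The family $(x',y')\mapsto(\sigma x'=y')$ over $\Sigma P$ contains $\refl$
at $(x,\sigma x)$. Transport it to $(x,y)$.
\end{proof}

Note that (b) holds for any $X$, and whichever loop at $x$ the given path lies
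over. For this reason we shall never need to know how a proof of
$\fst\circ h=\id$ behaves on constructors.

\section{Simple Set Encodings}\label{sec:basic}

\subsection{Generated subsets}

Let $W$ be a set with operations $o_r:(B_r\to W)\to W$, where $r$ ranges over
a type of any size. We also allow several such families at once, and we allow
constants and unary operations to be given in their usual form. A predicate
$P:W\to\Prop$ is \emph{closed} if it holds of the value of an operation
whenever it holds of all the arguments. Define
\[
\Gen(w)\defeq\prod_{P:W\to\Prop}(P\text{ is closed})\to P(w)\,,
\qquad
I\defeq\sum_{w:W}\Gen(w)\,.
\]
By impredicativity $\Gen(w)$ is a proposition, so $I$ is a set and
$\fst:I\to W$ is an embedding. As an intersection of closed predicates, $\Gen$
is closed. Hence the operations restrict to $I$, where they act on first
components as in $W$, definitionally. We call $I$ the subset \emph{generated}
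by the operations.

\begin{lemma}\label{lem:gen}
Every closed predicate $Q:I\to\Prop$ holds everywhere. In particular, two maps
$f,g$ from $I$ to a set are equal if the predicate $fz=gz$ is closed.
\end{lemma}
\begin{proof}
Since $Q$ is closed, so is the predicate
$P(w)\defeq\sum_{k:\Gen(w)}Q(w,k)$ on $W$. Given $(w,k):I$, applying $k$ to
$P$ yields $Q(w,k')$ for some $k'$, and $k'=k$.
\end{proof}

\subsection{Sums}

For sets $A$ and $B$, let $A+B$ be the subset of
\[
\prod_{X:\Set}(A\to X)\to(B\to X)\to X
\]
generated by the constants $\lambda Xfg.\,fa$ for $a:A$ and
$\lambda Xfg.\,gb$ for $b:B$. Write $\inl\,a$ and $\inr\,b$ for the
corresponding elements of $A+B$, and put
$\rec\,f\,g\,z\defeq(\fst z)\,X\,f\,g$.

\begin{theorem}\label{thm:sum}
We have $\rec\,f\,g\,(\inl\,a)\equiv fa$ and $\rec\,f\,g\,(\inr\,b)\equiv gb$.
Every map $k$ from $A+B$ to a set equals $\rec\,(k\circ\inl)\,(k\circ\inr)$.
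For $P:A+B\to\Set$, $f:\prod_aP(\inl\,a)$ and $g:\prod_bP(\inr\,b)$ there is a
section $\sigma$ with $\sigma(\inl\,a)=fa$ and $\sigma(\inr\,b)=gb$.
\end{theorem}
\begin{proof}
The $\beta$-rules hold by definition, and $\eta$ follows from
Lemma~\ref{lem:gen}. For the last claim let
$h\defeq\rec\,(\lambda a.(\inl\,a,fa))\,(\lambda b.(\inr\,b,gb))$. Then
$\fst\circ h=\id$ by Lemma~\ref{lem:gen}. Part (a) of the Section Lemma gives
$\sigma$, and part (b) gives the two equations.
\end{proof}

\section{Recursive inductive sets}\label{sec:rec}

\subsection{Initial algebras}

Let $F$ be any endofunctor of the (pre)category of sets. An \emph{algebra}
$A=(X,\alpha)$ is a set with a map $\alpha:FX\to X$, and a
\emph{homomorphism} $(X,\alpha)\to(X',\alpha')$ is a map $f$ with
$f\circ\alpha=\alpha'\circ Ff$. The set $W\defeq\prod_{(X,\alpha)}X$, with
projections $\ev_A$, carries the algebra structure
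\[
\omega(m)\defeq\lambda A.\,\alpha\big(F(\ev_A)\,m\big)\,,
\]
for which each $\ev_A$ is a homomorphism. Let $I$ be the subset of $W$
generated by the operations
\[
o_{Y,m}:(Y\to W)\to W,\qquad o_{Y,m}(a)\defeq\omega\big(F(a)\,m\big)
\qquad(Y:\Set,\ m:FY).
\]
Using the restricted operations, define $i:FI\to I$ by
$i(m)\defeq o_{I,m}(\id_I)$.

\begin{theorem}\label{thm:init}
The algebra $(I,i)$ is initial.
\end{theorem}
\begin{proof}
By construction $\fst\circ i=\omega\circ F(\fst)$. So $\ev_A\circ\fst$ is a
homomorphism from $(I,i)$ to any algebra $A=(X,\alpha)$.

For $a:Y\to I$ we have $o_{Y,m}(a)=i(F(a)\,m)$, since $\fst$ sends both sides
to $\omega(F(\fst\circ a)\,m)$. Any homomorphism $f:(I,i)\to A$ therefore
satisfies
\[
f\big(o_{Y,m}(a)\big)=\alpha\big(F(f\circ a)\,m\big)\,.
\]
The right side depends on $f$ only through $f\circ a$. Thus for two
homomorphisms $f,g$ the predicate $fz=gz$ is closed, and $f=g$ by
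Lemma~\ref{lem:gen}.
\end{proof}

\subsection{Natural numbers}

To obtain definitional $\beta$-rules we treat $\N$ directly. Let it be the
subset of $\prod_{X:\Set}(X\to X)\to X\to X$ generated by the constant
$\lambda Xkx.\,x$ and the unary operation
$w\mapsto\lambda Xkx.\,k(w\,X\,k\,x)$. Call their restrictions $0$ and $\suc$,
and put $\rec\,k\,x\,z\defeq(\fst z)\,X\,k\,x$.

\begin{theorem}\label{thm:nat}
We have $\rec\,k\,x\,0\equiv x$ and
$\rec\,k\,x\,(\suc\,z)\equiv k(\rec\,k\,x\,z)$. A map $f$ from $\N$ to a set
with $f0=x$ and $f\circ\suc=k\circ f$ equals $\rec\,k\,x$. For $P:\N\to\Set$,
$y:P(0)$ and $e:\prod_zP(z)\to P(\suc\,z)$ there is a section $\sigma$ with
$\sigma0=y$ and $\sigma(\suc\,z)=e\,z\,(\sigma z)$.
\end{theorem}
\begin{proof}
Again $\beta$ holds by definition and $\eta$ by Lemma~\ref{lem:gen}. For the
last claim define $k(z,v)\defeq(\suc\,z,\,e\,z\,v)$ on $\Sigma P$ and let
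$h\defeq\rec\,k\,(0,y)$. Then $\fst\circ h=\id$ by Lemma~\ref{lem:gen}, so
$h=\hat\sigma$ for some $\sigma$. Hence $\hat\sigma0=(0,y)$ and
$\hat\sigma(\suc\,z)=k(\hat\sigma z)$, and Lemma~\ref{lem:sec}(b) applies.
\end{proof}

\section{Some $n$-Types}\label{sec:higher}

The circle and the truncations are both generated by a family of points and a
family of paths between them. We work with all presentations of this shape,
because the class is stable under taking fibers.

\subsection{Graphs and cocones}

A \emph{graph} $G$ consists of types $V$ and $E$, of any size and level, and
maps $s,t:E\to V$. The type of \emph{cocones} $x=(x_0,x_1)$ in a type $X$ is
\[
G(X)\defeq\sum_{x_0:V\to X}\ \prod_{e:E}\ x_0(se)=x_0(te)\,.
\]
For a family $P$ over $X$, the type of \emph{dependent cocones} over $x$ is
\[
G^P(x)\defeq\sum_{y_0:\prod_aP(x_0a)}\ \prod_{e:E}\
(x_1e)_*\,y_0(se)=y_0(te)\,.
\]
Maps $f:X\to Y$ and sections $\sigma$ of $P$ act on cocones by
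\begin{align*}
f\circ x&\defeq\big(f\circ x_0,\ \lambda e.\,\ap_f(x_1e)\big):G(Y)\,,\\
\sigma\circ x&\defeq\big(\sigma\circ x_0,\ \lambda e.\,\apd_\sigma(x_1e)\big)
:G^P(x)\,.
\end{align*}
By (P3), the pairing
\[
\langle x,y\rangle\defeq
\big(\lambda a.\,(x_0a,y_0a),\ \lambda e.\,\pair(x_1e,y_1e)\big)
\]
is an equivalence $\sum_{x:G(X)}G^P(x)\simeq G(\Sigma P)$. Path induction
gives $\ap_{\hat\sigma}\,p=\pair(p,\apd_\sigma\,p)$ for every path $p$ in $X$,
whence
\begin{equation}\label{eq:hat}
\hat\sigma\circ x=\langle x,\sigma\circ x\rangle\,.
\end{equation}

Call $x$ \emph{$n$-generating} if for every $P:X\to\Type{n}$ there is a map
$G^P(x)\to\prod_{z:X}P(z)$. No computation rule is required.

\subsection{The encoding}

By recursion on $n\geq-2$, uniformly in $G$, we define an $n$-type $T_nG$ and
a cocone $c:G(T_nG)$. Let $T_{-2}G\defeq\unit$, with the constant cocone.

For $n\geq-1$ we start from the System F style encoding
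\[
W\defeq\prod_{X:\Type{n}}G(X)\to X\,,
\]
which is an $n$-type. We suppress the argument $X$ and write
$\ev_x(w)\defeq w(x)$. There is a cocone $u:G(W)$, given by
$u_0a\defeq\lambda x.\,x_0a$ and $u_1e\defeq\funext(\lambda x.\,x_1e)$, and it
satisfies
\begin{equation}\label{eq:ev}
\ev_x(u_0a)\equiv x_0a\,,\qquad\ap_{\ev_x}(u_1e)=x_1e\,.
\end{equation}
For $w:W$ define the \emph{fiber graph} $G_w$ by
\begin{align*}
V_w&\defeq\sum_{a:V}(u_0a=w)\,,& s(e,q)&\defeq(se,\ u_1e\cdot q)\,,\\
E_w&\defeq\sum_{e:E}(u_0(te)=w)\,,& t(e,q)&\defeq(te,\ q)\,.
\end{align*}
We already have the $(n-1)$-type $T_{n-1}G_w$ and its cocone, which we call
$d^w$. The refined encoding is the $n$-type
\begin{equation}\label{eq:T}
T_nG\defeq\sum_{w:W}T_{n-1}G_w\,,
\qquad\text{with}\qquad\rec_x\defeq\ev_x\circ\fst\,.
\end{equation}

Its point constructor is $c_0a\defeq\big(u_0a,\ d_0^{u_0a}(a,\refl)\big)$.
Path induction on $q:u_0a=w$ gives paths
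\[
\kappa(a,q):c_0a=\big(w,d^w_0(a,q)\big)\,,\qquad
\kappa(a,\refl)\equiv\refl\,,\qquad\ap_{\fst}\kappa(a,q)=q\,.
\]
Taking $w\defeq u_0(te)$, we define the path constructor by
\begin{equation}\label{eq:c1}
c_1e\defeq\kappa(se,u_1e)\cdot\ap_{(w,-)}\big(d^w_1(e,\refl)\big)
\ :\ c_0(se)=c_0(te)\,.
\end{equation}
The second factor stays in one fiber, so it projects to $\refl$. Therefore
\begin{equation}\label{eq:fst}
\fst(c_0a)\equiv u_0a\,,\qquad\ap_{\fst}(c_1e)=u_1e\,.
\end{equation}

\begin{theorem}\label{thm:graph}
For every $n\geq-1$ and every graph $G$, the $n$-type $T\defeq T_nG$ satisfies
\begin{enumerate}
\item the $\beta$-rules $\rec_x(c_0a)\equiv x_0a$ and
$\ap_{\rec_x}(c_1e)=x_1e$, for $X:\Type{n}$ and $x:G(X)$;
\item the $\eta$-rule $\rec_{f\circ c}=f$, for $X:\Type{n}$ and $f:T\to X$;
\item dependent elimination: for $P:T\to\Type{n}$ and $y:G^P(c)$ there is a
section $\sigma$ of $P$ with $\sigma\circ c=y$.
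\end{enumerate}
\end{theorem}

\begin{proof}
The $\beta$-rules follow from \eqref{eq:ev} and \eqref{eq:fst}, and they give
$\rec_x\circ c=x$. For the rest we use induction on $n$. Each $d^w$ is
$(n-1)$-generating. For $n\geq0$ this follows from claim 3 at level $n-1$, and
for $n=-1$ it holds because a family of contractible types has a section.

\smallskip\noindent
\emph{Step 1: $c$ is $(n-1)$-generating.}
Let $P:T\to\Type{n-1}$ and $y:G^P(c)$. It suffices to find, for each $w$, a
dependent cocone over $d^w$ in the family $P(w,-)$. On vertices take
\[
y^w(a,q)\defeq\kappa(a,q)_*\,y_0(a)\,.
\]
On an edge $(e,q)$ we need a path
\[
d_1^w(e,q)_*\ y^w(se,\,u_1e\cdot q)=y^w(te,q)\,.
\]
By path induction on $(w,q)$ we may assume $w\equiv u_0(te)$ and
$q\equiv\refl$. The right side is then $y_0(te)$. By (P1) and \eqref{eq:c1}
the left side equals $(c_1e)_*\,y_0(se)$. So $y_1e$ provides the path.

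\smallskip\noindent
\emph{Step 2: uniqueness.}
Let $f,g$ be maps from $T$ to an $n$-type with $f(c_0a)\equiv g(c_0a)$ and
$\ap_f(c_1e)=\ap_g(c_1e)$ for all $a$ and $e$. The types $fz=gz$ are
$(n-1)$-types, and by (P2) the function $\lambda a.\,\refl$ extends to a
dependent cocone in this family. By Step 1, $f=g$. In view of the
$\beta$-rules this applies to $f$ and $\rec_{f\circ c}$, which proves $\eta$.

\smallskip\noindent
\emph{Step 3: dependent elimination.}
Let $P:T\to\Type{n}$ and $y:G^P(c)$. As $\Sigma P$ is an $n$-type, we can form
$h\defeq\rec_{\langle c,y\rangle}:T\to\Sigma P$. By the $\beta$-rules, Step 2
applies to $\fst\circ h$ and $\id$. So $h=\hat\sigma$ for some section
$\sigma$, by Lemma~\ref{lem:sec}(a). Using \eqref{eq:hat},
\[
\langle c,\sigma\circ c\rangle=\hat\sigma\circ c=h\circ c=\langle c,y\rangle\,.
\]
Pairing is an equivalence, so $(c,\sigma\circ c)=(c,y)$ in
$\sum_{x:G(T)}G^P(x)$. Now Lemma~\ref{lem:sec}(b), for the section
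$x\mapsto\sigma\circ x$ of the family $G^P$, gives $\sigma\circ c=y$.
\end{proof}

By the first two claims, $f\mapsto f\circ c$ is an equivalence
$(T\to X)\simeq G(X)$ with inverse $\rec$. The equation $\sigma\circ c=y$
packages the propositional computation rules for the point and path
constructors.

\subsection{The circle and the truncations}

Take $V\defeq E\defeq\unit$ and $s\defeq t\defeq\id$, and put
\[
\sone\defeq T_1G\,,\qquad\base\defeq c_0\star\,,\qquad\lp\defeq c_1\star\,.
\]
Since $\unit$ is contractible, evaluation at $\star$ gives equivalences
\[
G(X)\simeq\sum_{x_0:X}(x_0=x_0)\,,\qquad
G^P(c)\simeq\sum_{y_0:P(\base)}(\lp_*\,y_0=y_0)\,,
\]
which commute with the actions of maps and sections. The inverse of the first
takes constant families, so the $\beta$-rule at $\base$ remains definitional.
Theorem~\ref{thm:graph} thus gives the rules of the circle.

Next, for any type $A$, take $V\defeq A$, $E\defeq A\times\emptyt$ and
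$s\defeq t\defeq\fst$, and put $\|A\|_n\defeq T_nG$. An element of $\emptyt$
makes every small type contractible, so products of small types over $E$ are
contractible. Hence $G(X)\simeq(A\to X)$ and $G^P(c)\simeq\prod_aP(c_0a)$, and
Theorem~\ref{thm:graph} gives the rules of the $n$-truncation.

\begin{corollary}\label{cor}
The type $\sone$ satisfies the $\beta$-, $\eta$- and dependent elimination
rules of the circle with respect to $1$-types. For each $n\geq-1$, the type
$\|A\|_n$ satisfies those of the $n$-truncation with respect to $n$-types.
\qed
\end{corollary}

Together with Theorems~\ref{thm:sum}, \ref{thm:init} and~\ref{thm:nat}, this
proves Theorem~\ref{thm:main}.

\paragraph*{Other $n$-types}
In general $T_nG$ is the coequalizer of $s$ and $t$ among $n$-types. For
$n=0$ and $E\defeq\sum_{a,a'}R(a,a')$ it is the set-quotient of $V$ by the
relation $R$. The coherence conditions of~\cite{AFS} were specified only up to
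$n=1$, whereas \eqref{eq:T} covers every finite level.

\section{Conclusion}\label{sec:concl}

\paragraph*{Limitations}
As in~\cite{AFS}, an encoded $n$-type is shown to eliminate only into small
$n$-types, and dependent eliminators compute only propositionally. With its
additional assumption, Shulman's construction~\cite{Shu18} eliminates into all
small types, and we do not reprove that result. The proofs above have not been
checked by machine.

\paragraph*{Related work}
The setting, the idea of refining System F encodings inside the type theory,
and Theorem~\ref{thm:main} itself are due to Awodey, Frey and
Speight~\cite{AFS}, who attribute the unrefined encoding of the circle to
Shulman. Cutting an initial object out of a weakly initial one is the pattern
of Freyd's adjoint functor theorems.

The method of Sections~\ref{sec:basic} and~\ref{sec:rec} is not new. The
predicate $\Gen$ goes back to Frege and Dedekind. Inductivity predicates of
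this kind are used on impredicative encodings by Firsov and Stump~\cite{FS} in
Cedille, and by Ripoll Echeveste~\cite{Rip} as an alternative to naturality in
the present setting. Our operations $o_{Y,m}$ present an $F$-algebra in the
style of Mendler. Quotients, W-types and coinductive types are treated at the
level of sets in~\cite{BGW}, and encodings of higher inductive types are
pursued further by Volpe~\cite{Vol}. The need for function extensionality is
studied by Geuvers~\cite{Geu26}.

Deriving induction from recursion into a total space is standard; the
homotopical theory is in~\cite{AGS,Soj}, and Lemma~\ref{lem:sec} is a shortcut
to the direction we need. The fiber graph is the graph that appears in the
flattening lemma~\cite[\S6.12]{HoTT} for a family of path types, although that
lemma is not used. Rijke~\cite{Rij} also builds $(n+1)$-truncations from
$n$-truncations, by a different construction that assumes univalence and graph
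quotients. What we believe to be new is the recursive refinement \eqref{eq:T}
and the resulting proof of Theorem~\ref{thm:graph}.

\appendix
\section{The naturality encodings}\label{app}

We deduce that the specific refinements chosen in~\cite{AFS} satisfy the rules
too. Now that the inductive types are known to exist, this is a Yoneda
argument, of the kind offered as motivation in that paper.

\paragraph*{Sets}
In each set-level case $W$ is, up to currying, the product of the carriers of
all algebras $A$ for the given constructors. Our subset $I$ is the initial
algebra, with homomorphisms $\rec_A\defeq\ev_A\circ\fst$. The subset used
in~\cite{AFS} is the limit of the forgetful functor: it consists of those $w$
with $f(w_A)=w_B$ for every homomorphism $f:A\to B$.

Elements of $I$ have this property, since $f\circ\rec_A=\rec_B$ by initiality.
Conversely, if $w$ has it, then $\rec_A(w_I)=w_A$ for all $A$, so
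$w=\fst(w_I)$ lies in $I$. The two subsets therefore coincide. So do their
constructors and recursors, which are inherited from $W$.

\paragraph*{The circle}
Here a cocone is a pair $x=(x_0,x_1)$ in $LX\defeq\sum_{x_0:X}(x_0=x_0)$, and
$c\defeq(\base,\lp)$. Let $W\defeq\prod_{X:\Type1}LX\to X$, with the point
$b\defeq\lambda x.\,x_0$ and the loop $\ell\defeq\funext(\lambda x.\,x_1)$. Up
to currying and function extensionality, the circle of~\cite{AFS} is
$S'\defeq\sum_{w:W}K(w)$. An element of $K(w)$ is a family
\[
\vartheta(f,x):f(w(x))=w(f\circ x)\qquad(X,Y:\Type1,\ f:X\to Y,\ x:LX)
\]
satisfying a unit law and the composition law
\begin{equation}\label{eq:coh}
\vartheta(g\circ f,x)=
\ap_g\vartheta(f,x)\cdot\vartheta(g,f\circ x)\cdot\ap_w\varphi\,,
\end{equation}
where the canonical path $\varphi:g\circ(f\circ x)=(g\circ f)\circ x$ has
first component $\refl$. The laws are propositions and $K(w)$ is a set. By
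path induction, $\gamma:w=w'$ lifts to a path $(w,\vartheta)=(w',\vartheta')$
if and only if
\begin{equation}\label{eq:lift}
\ap_f(\gamma(x))\cdot\vartheta'(f,x)=\vartheta(f,x)\cdot\gamma(f\circ x)
\quad\text{for all }f,x,
\end{equation}
and the lift is then unique.

The point $\base'$ is $b$ with the family $\refl$. For $\gamma\defeq\ell$ both
sides of \eqref{eq:lift} equal $\ap_f\,x_1$, so $\ell$ has a unique lift
$\lp':\base'=\base'$. The recursor $\ev_x\circ\fst$ satisfies the
$\beta$-rules as before.

\begin{theorem}
The type $S'$, with $\base'$ and $\lp'$, satisfies the $\eta$- and dependent
elimination rules of the circle with respect to $1$-types.
\end{theorem}
\begin{proof}
Let $J\defeq\rec_{(\base',\lp')}:\sone\to S'$. We shall show that
\begin{equation}\label{eq:retract}
J(w(c))=(w,\vartheta)\qquad\text{for all }(w,\vartheta):S'.
\end{equation}
This suffices. Indeed, if a family of sets $P$ has a dependent cocone over
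$(\base',\lp')$, then $P\circ J$ has one over $c$ by (P1). So $P\circ J$ has a
section, and by \eqref{eq:retract} so does $P$. Thus $(\base',\lp')$ is
$0$-generating, and Steps 2 and 3 of Theorem~\ref{thm:graph} apply unchanged.

Observe first that for maps $f,g$ out of $\sone$ as in Step 2, the path $f=g$
can be chosen with component $\refl$ at $\base$, by the computation rule of
the dependent eliminator. Call such a path \emph{based}. In particular, for
$\iota(z)\defeq\lambda x.\,\rec_x(z)$ there is a based path
$H:\fst\circ J=\iota$, as both maps send $\base$ to $b$ and $\lp$ to $\ell$.

Let $\beta_x:\rec_x\circ c=x$ be the path given by the $\beta$-rules; its
first component is $\refl$. For $(w,\vartheta):S'$ define
\begin{align*}
\delta&\defeq\funext\big(\lambda x.\,\vartheta(\rec_x,c)\cdot\ap_w\beta_x\big)
\ :\ \iota(w(c))=w\,,\\
\gamma&\defeq H(w(c))\cdot\delta\ :\ \fst\big(J(w(c))\big)=w\,.
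\end{align*}
Let $M(w)$ be the proposition that, for every $\vartheta:K(w)$, this $\gamma$
lifts to a path \eqref{eq:retract}. It is enough to prove $M(b)$. For then
$M(\iota z)$ holds for all $z$ by induction on $\sone$, and given
$(w,\vartheta)$, transport along $\delta$ yields $M(w)$.

So let $w\equiv b$. Then $J(w(c))\equiv\base'$, and the paths $H(w(c))$,
$\ap_w\beta_x$ and $\ap_w\varphi$ all equal $\refl$. Hence
$\gamma(x)=\vartheta(\rec_x,c)$, and we compute
\begin{align*}
\ap_f(\gamma(x))\cdot\vartheta(f,x)
&=\ap_f\vartheta(\rec_x,c)\cdot\vartheta(f,\rec_x\circ c)\\
&=\vartheta(f\circ\rec_x,c)\\
&=\vartheta(\rec_{f\circ x},c)\ =\ \gamma(f\circ x)\,.
\end{align*}
The first equality applies the non-dependent function
$p\mapsto\vartheta(f,(x_0,p))$ to the $\beta$-rule for $\lp$. The second is
\eqref{eq:coh}. For the third, path induction shows that any
$\varepsilon:g=g'$ between maps out of $\sone$ satisfies
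\[
\vartheta(g,c)\cdot\varepsilon(\base)=\varepsilon(\base)\cdot\vartheta(g',c)\,,
\]
and we take for $\varepsilon$ a based path $f\circ\rec_x=\rec_{f\circ x}$.
This verifies \eqref{eq:lift} and proves $M(b)$.
\end{proof}

\end{document}
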